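\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathrm E}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\MAP}{\mathcal{MAP}}

\title{Trading samples back for local witnesses:\\ a characterization of sublinear sample-based testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fischer, Lachish and Vasudev showed that a test with a constant number of queries can be replaced by one that reads $n^{1-\Omega(1)}$ random letters. Their analysis combines many disjoint sets of constant size with a union bound. We prove a converse for $1$-sided error. A property, over any alphabet, is testable from $n^{1-\Omega(1)}$ samples \emph{if and only if} every far input admits an analysis of this kind. Nothing is assumed about the size of the witnesses that the test uses. For tests over a fixed alphabet that tolerate erasures, we also deduce that $2^{n^{1-\tau}}$ properties can be tested from one polynomially sublinear sample, for any fixed $\tau>0$, and that each has a constant-query Merlin-Arthur proof of proximity of length an arbitrarily small fraction of $n$.

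The proof splits an arbitrary family of sets into ``pure'' subfamilies, in which only constraints of constant size affect a sparse sample, and repeats this at a decreasing sequence of scales.
\end{abstract}

\section{Introduction}

An $\epsilon$-test for a property $L\subseteq\Xi^n$ must accept the words of $L$, and reject the words that differ from every member of $L$ in more than $\epsilon n$ places. A \emph{$p$-sampling} test \cite{GGR,GR} has no control over its queries: each letter is shown to it independently with probability $p$. If the test is \emph{$1$-sided}, meaning that it never rejects a member of $L$, then it can reject $w$ only when the sampled set is a \emph{witness}, a set on which no member of $L$ agrees with $w$.

Fischer, Lachish and Vasudev \cite{FLV}, following Goldreich and Ron \cite{GR}, proved that over a fixed alphabet every non-adaptive $q$-query test yields a sampling test with $p=n^{-\Omega(1)}$. Dall'Agnol, Gur and Lachish \cite{DGL} extended this to adaptive algorithms, with $p=n^{-1/O(q^2\log^2q)}$. Exponents of the order of $1/q$ were obtained recently, by Carenini for non-adaptive tests (see the account in \cite{GGS}) and by Goldberg, Gur and Saraogi \cite{GGS} for relaxed local decoders.

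All of these results give sufficient conditions. Which properties actually are testable from $n^{1-\Omega(1)}$ samples? Characterizations are known at the other end of the range. Blais and Yoshida \cite{BY} treat a constant number of samples, and Dwork and Tankala \cite{DT} treat efficient tests with few samples. For dense graphs and related structures there is a container characterization of $1$-sided testability \cite{CSY}. We know of no characterization for general properties in the polynomial range. There a witness may consist of $n^{0.99}$ letters, and it is not clear why anything local should be involved.

Consider the argument of \cite{FLV}. Call a family $M$ of disjoint nonempty sets of at most $k$ indexes a \emph{$k$-matching}. Say that $M$ \emph{separates} $w$ from $u$ if the two words differ somewhere in each member of $M$. In that case, sampling one whole member of $M$ rules out $u$.

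\begin{definition}[revealing family]\label{def:rev}
A family $\M$ of $k$-matchings is \emph{$(k,\eta)$-revealing} for $w$, with regard to $L$, if every $u\in L$ is separated from $w$ by some $M\in\M$, and
$$\sum_{M\in\M}e^{-\eta|M|}\le\frac13 .$$
\end{definition}

By a union bound, a sample with $p=\eta^{1/k}$ is then a witness with probability at least $2/3$. The revealing sets of pompoms of \cite{FLV} are of this form. They have one matching for every assignment to a small core, namely the sets of the corresponding pompom with the core removed. Our main result is that this argument is always available.

\begin{theorem}[informal statement of the main result]\label{thm:informal}
A property $L\subseteq\Xi^n$ has a $1$-sided $p$-sampling $\epsilon$-test with $p=n^{-\Omega(1)}$ if and only if every $\epsilon$-far word has a $(k,\eta)$-revealing family with $k=O(1)$ and $\eta=n^{-\Omega(1)}$.
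\end{theorem}

The constants do not depend on $L$, $\Xi$ or $\epsilon$. For linear codes the theorem covers $2$-sided tests as well (Section \ref{sec:testing}).

The underlying statement is about an arbitrary increasing family of sets. The theorem of Park and Pham \cite{PP} says that when a random set is unlikely to lie in such a family, a first moment computation explains why, up to a logarithmic factor. Ours concerns the opposite event, at a coarser scale. When a polynomially sparse random set is likely to lie in the family, a union bound over matchings of bounded sets explains why.

The conversion loses in the exponent. Starting from $p=n^{-c}$ it gives $k=O(c^{-4})$ and $\eta=n^{-\Omega(c^6)}$. It therefore determines whether the sample complexity is polynomially sublinear, but not its exact exponent. We do not obtain a characterization for general $2$-sided tests.

\subsection{Implications for multitests and proofs of proximity}

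The family in Theorem \ref{thm:informal} depends on the input. Over a fixed alphabet we also give a description that depends only on the property. Every $L$ is covered by $2^{n^{1-\Omega(1)}}$ CNF formulas of constant width, in such a way that a partial word satisfying one of them has sparse samples that are consistent with $L$ (Theorem \ref{thm:cover}).

This has two consequences for properties with a $1$-sided $n^{-c}$-sampling test that still works after a constant fraction of the input is erased, as in \cite{DRTV}. The first is scalability. For any fixed $\tau>0$, a single sample of size $n^{1-\Omega(1)}$ tests $2^{n^{1-\tau}}$ such properties at once, even if $n^{1-\tau}$ letters are then corrupted adversarially. Amplification by repetition, which is how \cite{FLV,DGL} obtain multitests, would read the entire input when $c+\tau\le1$.

The second is that samples can be traded back for queries. Each such property has a Merlin-Arthur proof of proximity ($\MAP$, see \cite{GurR}) with $O(1)$ queries and a proof of $\zeta n$ bits, for any fixed $\zeta>0$. This reverses the direction of the conversion in \cite{FLV}. We show that it fails for $2$-sided tests, even ones using $O(\sqrt n)$ samples.

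\subsection{Methods used}

Fix $w$, and identify each $u\in L$ with the set of indexes where it agrees with $w$. If $w$ has no revealing family, then there is a random agreement set $X$ that is unlikely to avoid any given matching. We must conclude that a sparse random set is usually contained in some agreement set.

The first step splits the range of $X$ into \emph{pure} families, which maximize a potential made of two divergence terms and a weight term. In a pure family, every small set is either contained in no member or contained in many. Moreover, a sample reveals almost nothing about any fixed yes/no question on the hidden set. We show that a sample from a pure family can then be thinned to a sample from \emph{any} set that obeys the family's small constraints.

Those constraints involve only few indexes, since otherwise $X$ would avoid a large matching too often. So we may add all other indexes to $X$, at a slight cost in sampling probability. The second step is to repeat this. Each round shrinks the complement of $X$ by a much larger factor than it costs, and after a constant number of rounds a sample misses the complement altogether.

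The repetition is what distinguishes Theorem \ref{thm:informal} from a container theorem \cite{BMS,ST,CS,CPP}. There the logarithm of the number of containers is about the size of the sample. Here the relevant matchings can be far smaller than the sample, and their number must shrink with them. Theorem \ref{thm:cover} needs only one round and is close in spirit to the container theorems, in particular to the recent \cite{CPP}.

Several ingredients are borrowed. The potential $\Psi$ below and its use are modeled on the hard-core containers of Campos and Samotij \cite{CS}. Decomposing a measure by an extremal choice is a familiar device, see \cite{Austin,GPW}. Lemma \ref{lem:smooth} is a form of the global hypercontractivity of Keevash, Lifshitz, Long and Minzer \cite{KLLM}.

\section{Preliminaries}

\subsection{Information and deviation bounds}

Information is measured in natural units. We write $\KL$ for the Kullback--Leibler divergence, $I$ for mutual information, and $H(\pi)\le\pi\ln(e/\pi)$ for the entropy of a bit with mean $\pi$. We use the following standard facts.
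\begin{itemize}
\item (Pinsker) $\KL(P\|Q)\ge2(P(E)-Q(E))^2$ for every event $E$.
\item For random variables $Z,R$ and any distribution $Q$, we have $\E_Z\,\KL((R|Z)\,\|\,Q)=\KL(R\|Q)+I(Z;R)$. In particular, $I(Z;R)$ is the expected divergence of either variable, conditioned on the other, from its unconditioned distribution. It does not increase when $R$ is processed using independent randomness.
\item The divergence from a product measure is at least the sum of the divergences of the marginals.
\end{itemize}

For a finite set $U$, let $U_p$ be the subset that keeps each element independently with probability $p$. If $U$ is itself random, then these choices are independent of it. The next lemma is proved in Appendix \ref{app:calc}.

\begin{lemma}[smoothing]\label{lem:smooth}
For every $d$ there is a constant $C_d$ with the following property. Let $0<p\le\frac12$ and $0<\kappa<1$, and put $S=U_p$ and $R=S_\kappa$. Let $g:2^U\to\{0,1\}$ satisfy $\E\,g(S\cup T)\le\theta$ for all $T\subseteq U$ with $|T|\le d$. Then $h(R)=\E[g(S)\mid R]$ satisfies
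$$\Pr[h(R)\ge\tfrac14]\le C_d\,(\theta\,\E\,g(S)+\kappa^d).$$
\end{lemma}

\subsection{Families of sets}

Throughout, $V$ is a set of size $N$, and $N$ is large enough in terms of the fixed constants. A family $\Delta\subseteq2^V$ is \emph{down-closed} if it contains all subsets of its members. A set \emph{avoids} a matching $M$ if it contains no member of $M$.

\begin{observation}\end{observation}
\vspace{-2.2em}
\begin{lemma}[greedy covering]\label{lem:greedy}
Suppose that a nonempty family $\X\subseteq2^V$ is exhausted in steps, where step $j$ removes a fraction $\phi_j$ of what remains. Then $\sum_j\phi_j\le N+1$.
\end{lemma}
\begin{proof}
Before the last step something remains, so the earlier steps satisfy $\prod_j(1-\phi_j)\ge2^{-N}$. Their fractions thus sum to at most $N$.
\end{proof}

\subsection{Property testing}\label{sec:testing}

A set $Q\subseteq[n]$ is a \emph{witness} against $w$ if no $u\in L$ has $u_Q=w_Q$. Thus $L$ has a $1$-sided $p$-sampling $\epsilon$-test if and only if, for every $\epsilon$-far $w$, the set $[n]_p$ is a witness against $w$ with probability at least $2/3$.

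For a linear code $L$, any $2$-sided $p$-sampling test with error $1/3$ gives a $1$-sided one with at most three times as many samples, by the argument of \cite{BHR}. Indeed, let $u$ be uniform in $L$ and let $w$ be far. If $Q$ is not a witness against $w$, then $u_Q$ and $(u+w)_Q$ have the same distribution. The acceptance probabilities of $u$ and $u+w$ differ by at least $1/3$, so $[n]_p$ is a witness with probability at least $1/3$.

\section{Pure families}\label{sec:pure}

Fix a constant $0<\gamma<1$ and put
$$b=\lceil4/\gamma\rceil,\qquad k=b^2+1,\qquad\rho=N^{-\gamma/(10k)}.$$
Let $0<q\le\frac12$ and let $\mu$ be a distribution over $2^V$. How large $N$ must be depends only on $\gamma$.

\begin{definition}[forbidden sets, pure families]
Let $\X$ be a nonempty subfamily of the support of $\mu$, and let $X$ be drawn from $\mu$ conditioned on $\X$.
\begin{enumerate}
\item A set is \emph{forbidden} by $\X$ if it has at most $k$ elements and is contained in no member of $\X$. A set is \emph{$\X$-free} if it contains no forbidden set. The union of the inclusion-minimal forbidden sets is denoted by $J(\X)$.
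\item Put $D(\X)=\KL(X_q\|V_q)$ and $\Psi(\X)=-\ln\Pr[V_\rho\text{ is }\X\text{-free}]$, and let
$$F(\X)=N^{3\gamma}D(\X)+2\Psi(\X)+\ln\mu(\X).$$
\item $\X$ is \emph{pure} if $F(\Y)\le F(\X)$ for all nonempty $\Y\subseteq\X$.
\end{enumerate}
\end{definition}

Both $D$ and $\Psi$ are nonnegative, and passing to a subfamily cannot decrease $\Psi$. If all members of $\X$ miss at most $\ell$ elements of $V$, then convexity of the divergence gives
\begin{equation}\label{eq:D}
D(\X)\le-\ell\ln(1-q)\le2q\ell .
\end{equation}
The goal of this section is the following.

\begin{theorem}\label{thm:pure}
Let $\X$ be pure and let $X$ be drawn from $\mu$ conditioned on $\X$.
\begin{enumerate}
\item $|J(\X)|\le N^\gamma\Psi(\X)$.
\item For every $\X$-free set $Y$ and every down-closed $\Delta$,
$$\Pr[Y_{qN^{-2\gamma}}\notin\Delta]\le\Pr[X_q\notin\Delta]+N^{-2}.$$
\end{enumerate}
\end{theorem}

To see the idea of the second item, expose the sample $X_q$ on $Y$ one element at a time. If every element had a conditional probability of at least $N^{-2\gamma}$ of being in $X$, we could thin the sample to a product sample of $Y$. We will show that purity almost guarantees this.

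For the rest of the section, $\X$ and $X$ are as in the theorem. Purity is used only through the next lemma.

\begin{lemma}[splitting]\label{lem:split}
Let $\Y\subseteq\X$, let $Z$ be the indicator of $X\in\Y$, and suppose that $\pi=\E Z$ is in $(0,1)$. Then
\begin{gather}
I(Z;X_q)\le N^{-3\gamma}H(\pi),\label{eq:info}\\
2\pi\big(\Psi(\Y)-\Psi(\X)\big)+2(1-\pi)\big(\Psi(\X\setminus\Y)-\Psi(\X)\big)\le H(\pi).\label{eq:psi}
\end{gather}
\end{lemma}
\begin{proof}
By purity, $\pi F(\Y)+(1-\pi)F(\X\setminus\Y)-F(\X)\le0$. In this expression the terms with $D$ contribute $N^{3\gamma}I(Z;X_q)$, the terms with $\Psi$ contribute the left side of \eqref{eq:psi}, and the logarithms contribute $-H(\pi)$. The first two contributions are nonnegative.
\end{proof}

Note that \eqref{eq:info} holds trivially when $\pi\in\{0,1\}$. Let $W$ be distributed as $V_\rho$ conditioned on being $\X$-free, and put $a(T)=\Pr[W\cup T\text{ is }\X\text{-free}]$. Directly from the definitions,
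$$\Pr[T\subseteq W]=\rho^{|T|}a(T)\qquad\text{and}\qquad\KL(W\|V_\rho)=\Psi(\X).$$

\begin{lemma}[no rare sets]\label{lem:rare}
If $|T|\le k$ and $T$ is not forbidden by $\X$, then $\Pr[T\subseteq X]\ge N^{-\gamma/2}$ and $a(T)\ge\rho^{3k}$.
\end{lemma}
\begin{proof}
Let $\Y=\{x\in\X:T\subseteq x\}$ and $\pi=\Pr[T\subseteq X]>0$. If $\X$ forbids $T'$, then $\Y$ forbids $T'\setminus T$. So $R\cup T$ is $\X$-free whenever $R$ is $\Y$-free, which gives
$$\Psi(\Y)-\Psi(\X)\ge\ln(1/a(T)).$$
If $\pi=1$, then $a(T)=1$ and we are done. Otherwise $\X\setminus\Y$ forbids $T$, and therefore
$$\Psi(\X\setminus\Y)-\Psi(\X)\ge-\ln\Pr[T\not\subseteq W]\ge\rho^ka(T).$$

By \eqref{eq:psi} and the first inequality, $2\pi\ln(1/a(T))\le\pi\ln(e/\pi)$, so $a(T)\ge\sqrt{\pi/e}$. If $\pi\le\frac12$, then \eqref{eq:psi} and the second inequality give $\rho^k\sqrt{\pi/e}\le\pi\ln(e/\pi)$. Using $\ln y\le(4/e)y^{1/4}$ we get $\rho^k\le4\pi^{1/4}$. Hence in all cases $\pi\ge\rho^{4k}/256\ge\rho^{5k}=N^{-\gamma/2}$, and so $a(T)\ge\rho^{3k}$.
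\end{proof}

The next lemma says that a sample hardly ever makes an element look unlikely, unless a forbidden set is the reason. Put $p_0=qN^{-\gamma}$ and $\delta=2^{-b-1}N^{-\gamma/2}$.

\begin{lemma}[no surprises]\label{lem:surprise}
Suppose that $v\notin A$ and that $A\cup\{v\}$ is $\X$-free. Then, with probability at least $1-N^{-3}$ over $R_0=X_{p_0}\cap A$, we have $\Pr[v\in X\mid R_0]>\delta$.
\end{lemma}
\begin{proof}
Put $\kappa=N^{-\gamma/b}$ and $\theta=N^{-\gamma}$. Let $R_b=X_q\cap A$, and let $R_j=(R_{j+1})_\kappa$ for $j=b-1,\dots,0$. Then $R_0$ has the distribution in the statement, jointly with $X$. Define
$$m_j(S)=\Pr[v\in X\mid R_j=S].$$
Let $E_j$ be the event $m_j(R_j)\le2^j\delta$, and let $u_j=\Pr[E_j]$. We will show that for all $j<b$,
\begin{equation}\label{eq:rec}
u_j=O(\theta u_{j+1}+N^{-4}),
\end{equation}
with a constant depending only on $\gamma$. Since $\theta^b\le N^{-4}$, this gives $u_0=O(N^{-4})$, as needed.

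Fix $j$, and let $g(S)$ be the indicator of $m_{j+1}(S)\le2^{j+1}\delta$. Call $x\in\X$ \emph{regular} if
$$\E[g(R_{j+1}\cup T)\mid X=x]\le\theta\qquad\text{for all }T\subseteq x\cap A\text{ with }|T|\le k-1.$$

\emph{Step 1: $X$ is regular with probability at least $1-N^{-4}$.} Fix $T\subseteq A$ with $|T|\le k-1$. The set $T\cup\{v\}$ is not forbidden, so $\pi=\Pr[T\cup\{v\}\subseteq X]\ge N^{-\gamma/2}$ by Lemma \ref{lem:rare}. Let
$$\mathcal E=\big\{S:\ \Pr[T\cup\{v\}\subseteq X\mid R_{j+1}=S]\le\pi/2\big\}.$$
Apply \eqref{eq:info} to the event $T\cup\{v\}\subseteq X$. As $R_{j+1}$ is obtained by processing $X_q$, Pinsker's inequality gives $2(\pi/2)^2\Pr[R_{j+1}\in\mathcal E]\le N^{-3\gamma}$. Hence
$$\Pr[R_{j+1}\in\mathcal E]\le2N^{-2\gamma}\le\theta/2 .$$

Now let $\Y=\{x\in\X:\Pr[R_{j+1}\in\mathcal E\mid X=x]>\theta\}$ and $\sigma=\Pr[X\in\Y]$. Conditioning on $X\in\Y$ raises the probability of $R_{j+1}\in\mathcal E$ by at least $\theta/2$. So if $\sigma>0$, then Pinsker's inequality and \eqref{eq:info}, applied this time to $\Y$, give
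$$\sigma\theta^2/2\le N^{-3\gamma}\sigma\ln(e/\sigma).$$
Thus $\sigma\le\exp(1-N^\gamma/2)$.

It remains to relate $\Y$ to regularity. Given $R_{j+1}=S$, the probability that $X=z$ is proportional to $\mu(z)\,\mathbf 1[S\subseteq z]\,(1-p)^{|z\cap A|}$, where $p=q\kappa^{b-j-1}$. Consequently, whenever $S\cup T\subseteq x\cap A$ for some $x\in\X$,
$$m_{j+1}(S\cup T)=\Pr[v\in X\mid R_{j+1}=S,\ T\subseteq X]\ge\Pr[T\cup\{v\}\subseteq X\mid R_{j+1}=S].$$
Since $2^{j+1}\delta\le\pi/2$, it follows that $g(S\cup T)=1$ implies $S\in\mathcal E$. So every $x$ that fails to be regular because of $T$ lies in $\Y$. A union bound over the at most $N^k$ choices of $T$ completes this step.

\emph{Step 2: proof of \eqref{eq:rec}.} Given $R_{j+1}$, the set $R_j$ is independent of $X$. Hence $m_j(R_j)=\E[m_{j+1}(R_{j+1})\mid R_j]$. By Markov's inequality, $\Pr[E_{j+1}\mid R_j]\ge\frac12$ whenever $E_j$ holds. Writing $h=\Pr[E_{j+1}\mid X,R_j]$, we get
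$$u_j/2\le\Pr[E_j\cap E_{j+1}]=\E[\mathbf 1_{E_j}h]\le u_j/4+\Pr[h\ge\tfrac14].$$
Conditioned on $X=x$ for a regular $x$, Lemma \ref{lem:smooth} applies with $U=x\cap A$ and $d=k-1$. Here $\kappa^d=N^{-\gamma b}\le N^{-4}$. Averaging over $x$ and using Step 1, we obtain
$$u_j\le4\Pr[h\ge\tfrac14]\le4C_d(\theta u_{j+1}+N^{-4})+4N^{-4}.\qedhere$$
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Let $v\in J(\X)$, and let $T$ be a minimal forbidden set containing it. By Lemma \ref{lem:rare} applied to $T\setminus\{v\}$,
$$1-a(\{v\})\ge\Pr[T\setminus\{v\}\subseteq W]\ge\rho^{4k}.$$
So $\Pr[v\in W]=\rho\,a(\{v\})$ is smaller than $\rho$ by at least $\rho^{4k+1}$. By Pinsker's inequality this marginal has divergence at least $2\rho^{8k+2}\ge\rho^{10k}=N^{-\gamma}$. Summing over $v$ gives $\Psi(\X)=\KL(W\|V_\rho)\ge N^{-\gamma}|J(\X)|$, which is the first item.

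For the second item, order $Y$ and generate $R=X_{p_0}\cap Y$ one element at a time. When $v$ is reached, let $A$ be the set of its predecessors. Draw an independent uniform $t_v\in[0,1]$, and put $v$ in $R$ if
$$t_v\le p_0\Pr[v\in X\mid X_{p_0}\cap A=R\cap A].$$
This produces the correct distribution. The set $R'=\{v\in Y:t_v\le qN^{-2\gamma}\}$ is distributed as $Y_{qN^{-2\gamma}}$. We have $p_0\delta\ge qN^{-2\gamma}$, so by Lemma \ref{lem:surprise} and a union bound, $R'\subseteq R$ with probability at least $1-N^{-2}$. Finally, as $\Delta$ is down-closed and $p_0\le q$, we have $\Pr[R\notin\Delta]\le\Pr[X_q\notin\Delta]$.
\end{proof}

\section{A conversion of a $1$-sided sampling test to a revealing family}

The following is the formal version of Theorem \ref{thm:informal}. It holds for each input separately.

\begin{theorem}\label{thm:main}
For every $0<c\le1$ there are $k=O(c^{-4})$ and $c'=\Omega(c^6)$ such that the following holds for all $n\ge n_0(c)$, all alphabets $\Xi$, all $L\subseteq\Xi^n$ and all $w\in\Xi^n$. If $[n]_{n^{-c}}$ is a witness against $w$ with probability at least $1/10$, then $w$ has a $(k,n^{-c'})$-revealing family.

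Conversely, for any $k$ and $0<\eta\le1$, if $w$ has a $(k,\eta)$-revealing family, then $[n]_{\eta^{1/k}}$ is a witness against $w$ with probability at least $2/3$.
\end{theorem}

Set $\gamma=c^2/20$, and let $k$ and $\rho$ be as in Section \ref{sec:pure}. We first identify the obstruction to having a revealing family.

\begin{definition}[diffuse sets]
A random set $X\subseteq V$ is \emph{$B$-diffuse} if $\Pr[X\text{ avoids }M]\le Be^{-8k\rho|M|}$ for every $k$-matching $M$.
\end{definition}

\begin{lemma}\label{lem:dual}
Let $\Delta\subseteq2^V$, and suppose that no random member of $\Delta$ is $2N^2$-diffuse. Then there is a family $\M$ of $k$-matchings such that every member of $\Delta$ avoids one of them and $\sum_{M\in\M}e^{-8k\rho|M|}\le1/N$.
\end{lemma}
\begin{proof}
As long as some members of $\Delta$ remain, the uniform distribution over them is not $2N^2$-diffuse. So some $M$ is avoided by a fraction $\phi>2N^2e^{-8k\rho|M|}$ of them. Add $M$ to $\M$ and remove these members. By Lemma \ref{lem:greedy}, the final sum is at most $(N+1)/(2N^2)$.
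\end{proof}

Suppose that a diffuse $X\in\Delta$ always missed far fewer than $1/p$ elements of $V$. Then $V_p$ would usually be a subset of $X$, and so would lie in a down-closed $\Delta$. The next lemma is one round of a reduction to this case.

\begin{lemma}[shrinking the complement]\label{lem:round}
Let $0<q\le\frac12$. Let $X$ be $B$-diffuse with $B\le N^3$, and suppose that $|V\setminus X|\le\ell$ always. Then there is a $2B$-diffuse $X'$ such that always
$$|V\setminus X'|\le N^{4\gamma}q\ell+N^{2\gamma},$$
and such that for every down-closed $\Delta$,
$$\Pr[X'_{qN^{-2\gamma}}\notin\Delta]\le2\Pr[X_q\notin\Delta]+N^{-2}.$$
\end{lemma}
\begin{proof}
Let $\mu$ be the distribution of $X$, and start with its entire support. As long as the remaining family has measure at least $1/N$, remove from it a nonempty subfamily $\X$ that maximizes $F$. Each removed $\X$ is pure. Comparing it with the whole remaining family shows that $F(\X)\ge-\ln N$, that is,
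$$\ln(1/\mu(\X))\le N^{3\gamma}D(\X)+2\Psi(\X)+\ln N .$$

Let $M$ be a maximal matching of sets forbidden by $\X$. A set that is disjoint from all members of $M$ is $\X$-free, so $\Psi(\X)\le-k|M|\ln(1-\rho)\le2k\rho|M|$. Every member of $\X$ avoids $M$, so diffuseness gives $8k\rho|M|\le\ln(1/\mu(\X))+3\ln N$. Together these give
$$4\Psi(\X)\le N^{3\gamma}D(\X)+2\Psi(\X)+4\ln N .$$
By \eqref{eq:D} we get $\Psi(\X)\le N^{3\gamma}q\ell+2\ln N$. The first item of Theorem \ref{thm:pure} then gives $|J(\X)|\le N^{4\gamma}q\ell+N^{2\gamma}$.

To define $X'$, draw $x$ from $\mu$ conditioned on having been removed, an event of probability at least $\frac12$. Let $\X$ be the removed family containing $x$, and set
$$X'=x\cup(V\setminus J(\X)).$$
The complement of $X'$ lies in $J(\X)$, so it is as small as required. Since $X'\supseteq x$, it avoids a matching only if $x$ does, and hence it is $2B$-diffuse.

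Finally, $X'$ is $\X$-free, because a minimal forbidden set inside $X'$ would lie in $J(\X)$ and hence in $x$. Apply the second item of Theorem \ref{thm:pure} with $Y=X'$, and average over $x$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:iterate}
If $\Delta$ is down-closed and some random member of $\Delta$ is $2N^2$-diffuse, then $\Pr[V_{N^{-c}}\notin\Delta]<1/10$.
\end{lemma}
\begin{proof}
Let $t=\lceil4/c\rceil\le5/c$ and $q_i=N^{-c/2-2\gamma i}$, so that $q_t\ge N^{-c}$. Start from the given $X^{(0)}\in\Delta$ with $\ell_0=N$. For $i=0,\dots,t-1$, apply Lemma \ref{lem:round} to $X^{(i)}$ with $q=q_i$, obtaining $X^{(i+1)}$ and a bound $\ell_{i+1}$ on its complement. The diffuseness parameter never exceeds $2^{t+1}N^2\le N^3$.

Since $4\gamma\le c/4$, we have $\ell_{i+1}\le N^{-c/4}\ell_i+N^{2\gamma}$, and so $\ell_t\le3N^{2\gamma}$. The sample $X^{(0)}_{q_0}$ is always in $\Delta$, so $\Pr[X^{(t)}_{q_t}\notin\Delta]\le2^tN^{-2}$. Now $V_{q_t}\cap X^{(t)}$ is distributed as $X^{(t)}_{q_t}$, and it equals $V_{q_t}$ except with probability $q_t\ell_t$. Therefore
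$$\Pr[V_{N^{-c}}\notin\Delta]\le\Pr[V_{q_t}\notin\Delta]\le2^tN^{-2}+3N^{2\gamma-c/2}<1/10.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V=[n]$, and let $\Delta$ be the down-closed family of sets that are not witnesses against $w$. By Lemma \ref{lem:iterate}, no random member of $\Delta$ is $2n^2$-diffuse, so Lemma \ref{lem:dual} provides a family $\M$. For $u\in L$, the set $\{i:u_i=w_i\}$ is in $\Delta$ and so avoids some $M\in\M$. This says exactly that $M$ separates $w$ from $u$. With $c'=\gamma/(20k)$ we have $8k\rho\le n^{-c'}$, so $\M$ is $(k,n^{-c'})$-revealing. Also, $k=O(\gamma^{-2})=O(c^{-4})$ and $c'=\Omega(c^6)$.

For the converse, $[n]_{\eta^{1/k}}$ avoids a $k$-matching $M$ with probability at most $(1-\eta)^{|M|}\le e^{-\eta|M|}$. So with probability at least $2/3$ it contains a member of every $M\in\M$, and it is then a witness.
\end{proof}

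\section{A conversion of a property to a union of local formulas}

From here on the alphabet $\Xi$ is fixed. A \emph{clause} forbids one assignment to a set of at most $k$ indexes, and a \emph{$k$-formula} is a set of clauses. Clauses are \emph{disjoint} if their index sets are.

\begin{theorem}\label{thm:cover}
For every $0<c\le1$ there are $k$ and $\beta>0$ such that, for large enough $n$, every $L\subseteq\Xi^n$ has a set $\Phi$ of at most $2^{n^{1-\beta}}$ $k$-formulas with the following properties.
\begin{enumerate}
\item Every $u\in L$ satisfies some $\varphi\in\Phi$.
\item Let $w\in\Xi^n$, $Q\subseteq[n]$ and $\varphi\in\Phi$. If $w$ violates no clause of $\varphi$ whose indexes are all in $Q$, then $Q_{n^{-c}}$ is a witness against $w$ with probability at most $n^{-2}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $V=[n]\times\Xi$, and identify a partial word $w_Q$ with the set $\{(i,w_i):i\in Q\}$. Let $\Delta$ be the family of all subsets of members of $L$. We use Section \ref{sec:pure} with $\gamma=c/7$ and $q=N^{-4\gamma}$.

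As long as some words of $L$ remain, let $\mu$ be uniform over them, and remove a family $\X$ that maximizes $F$. Add to $\Phi$ the formula whose clauses are the partial words forbidden by $\X$. The first item then holds.

The family $\X$ is pure and has $F(\X)\ge0$. By \eqref{eq:D} and the trivial bound $\Psi(\X)\le2\rho N$,
$$\ln(1/\mu(\X))\le2N^{1-\gamma}+4\rho N\le6\rho N .$$
By Lemma \ref{lem:greedy} there are at most $(N+1)e^{6\rho N}$ steps, which is at most $2^{n^{1-\beta}}$ for $\beta=\gamma/(20k)$.

In the second item, $Y=w_Q$ is $\X$-free for the family $\X$ that produced $\varphi$. Samples from members of $\X$ are always in $\Delta$, so Theorem \ref{thm:pure} gives $\Pr[Y_{N^{-6\gamma}}\notin\Delta]\le N^{-2}$. It remains to note that $N^{-6\gamma}\ge n^{-c}$.
\end{proof}

\section{Implications of our results}

Call a $1$-sided $p$-sampling $\epsilon$-test \emph{$r$-resilient} if, for every $\epsilon$-far $w$ and every $E\subseteq[n]$ with $|E|\le r$, the set $[n]_p\setminus E$ is a witness against $w$ with probability at least $2/3$. Resilience to erasures is a real restriction in general \cite{DRTV,BFLR}. It comes for free if $L\subseteq\{0,1\}^n$ is closed under changing ones to zeros. In that case an $\epsilon/2$-test is an $(\epsilon n/2)$-resilient $\epsilon$-test, since erased letters can be read as zeros.

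\begin{corollary}\label{cor:res}
If $L$ has an $r$-resilient $n^{-c}$-sampling $\epsilon$-test, then every $\epsilon$-far word violates more than $r/k$ disjoint clauses of every formula in the set $\Phi$ of Theorem \ref{thm:cover}.
\end{corollary}
\begin{proof}
Otherwise, let $E$ consist of the at most $r$ indexes of a maximal set of disjoint violated clauses. The second item of Theorem \ref{thm:cover}, with $Q=[n]\setminus E$, contradicts resilience.
\end{proof}

\begin{corollary}[multitests]\label{cor:multi}
For all $c,\tau\in(0,1]$ there is $c''>0$ with the following property. Suppose that each of $L_1,\dots,L_t$, where $t\le2^{n^{1-\tau}}$, has an $r$-resilient $n^{-c}$-sampling $\epsilon$-test with $r=n^{1-o(1)}$. Then one $n^{-c''}$-sample gives $1$-sided $\epsilon$-tests for all of them, and with probability $1-o(1)$ all answers are correct. This remains true if an adversary who sees the sample then changes up to $n^{1-\tau}$ letters.
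\end{corollary}
\begin{proof}
Let $\lambda=\min(\beta,\tau)$ and $c''=\lambda/(2k)$, and let $\Phi_i$ be the set of formulas for $L_i$. Accept for $L_i$ if, for some $\varphi\in\Phi_i$, the sample does not show more than $n^{1-\tau}$ disjoint violated clauses of $\varphi$.

If $w\in L_i$, take a formula that $w$ satisfies. Each of its clauses that appears violated involves a changed letter, so we accept.

If $w$ is $\epsilon$-far from $L_i$, then for every $\varphi\in\Phi_i$ fix more than $r/k$ disjoint violated clauses, using Corollary \ref{cor:res}. They are sampled independently, each with probability at least $n^{-\lambda/2}$. By the Chernoff bound, more than $2n^{1-\tau}$ of them are sampled, except with probability $\exp(-n^{1-\lambda/2-o(1)})$. The adversary spoils at most $n^{1-\tau}$ of these. There are at most $2^{2n^{1-\lambda}}$ pairs $(i,\varphi)$, so a union bound completes the proof.
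\end{proof}

In particular, the union of the $L_i$ is testable from $n^{1-c''}$ samples, and each $L_i$ has a test that accepts all words within $n^{1-\tau}$ changes of it.

In a $\MAP$ for $L$ \cite{GurR}, a test receives a proof string in addition to query access to the input. Every $w\in L$ must have a proof that is accepted with probability at least $2/3$. For an $\epsilon$-far $w$, every proof must be rejected with probability at least $2/3$.

We use the sparsification lemma of Impagliazzo, Paturi and Zane \cite{IPZ} in its set system form. For all $k$ and $\zeta>0$ there is $C$ such that every family $G$ of sets of size at most $k$ in $V$ has families $G_1,\dots,G_s$ of such sets, with $s\le2^{\zeta N}$ and $|G_i|\le CN$, for which the following hold. For each $i$, every member of $G$ contains a member of $G_i$. Also, every set that intersects all members of $G$ intersects all members of some $G_i$.

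\begin{corollary}[from samples to queries]\label{cor:map}
Fix $c,\alpha,\zeta>0$. If $L$ has an $\alpha n$-resilient $n^{-c}$-sampling $\epsilon$-test, then it has a $1$-sided $\MAP$ with $O(1)$ queries and a proof of at most $\zeta n$ bits.
\end{corollary}
\begin{proof}
View each $\varphi\in\Phi$ as a family of subsets of $[n]\times\Xi$, and sparsify it with parameter $\zeta/(2|\Xi|)$. Discard any resulting family that contains the empty set. The proof names $\varphi$ and one of its families $G_i$. The verifier checks a constant number of uniformly random members of $G_i$, and rejects if one of them is contained in $w$.

If $w$ satisfies $\varphi$, then the complement of $w$ in $[n]\times\Xi$ intersects all members of $\varphi$. So for some $i$, the word $w$ contains no member of $G_i$. If $w$ is $\epsilon$-far, then by Corollary \ref{cor:res} it contains more than $\alpha n/k$ disjoint members of $\varphi$. It therefore contains as many members of $G_i$, which is a constant fraction of $G_i$.
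\end{proof}

The assumption of $1$-sided error cannot be dropped from Corollary \ref{cor:map}, even if the $\MAP$ is allowed $2$-sided error. The following is proved in Appendix \ref{app:two}, using a bilinear form of the kind studied in \cite{AA}.

\begin{proposition}\label{prop:two}
There are $\epsilon,\alpha>0$ such that for all large even $n$, some $L\subseteq\{-1,1\}^n$ satisfies the following. It has a $2$-sided $O(n^{-1/2})$-sampling $\epsilon$-test that works after any $\alpha n$ erasures. Yet every $\MAP$ for it with at most $\frac12\log_2n$ queries needs a proof of more than $n/40$ bits.
\end{proposition}

\appendix
\section{Calculations}\label{app:calc}

We prove Lemma \ref{lem:smooth} by the replacement method of \cite{KLLM}. Let $p'=\kappa p$, $\sigma^2=p'(1-p')$ and $\xi_i=\mathbf 1[i\in R]-p'$. Functions of $R$ are written as multilinear polynomials in $\xi$. We write $\partial_A$ for the derivative in the variables of $A$, and $\|\cdot\|$ for the $L_2$ norm.

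\paragraph{A fourth moment bound.} If $P$ has degree at most $d$ and $\|\partial_AP\|^2\le\beta$ for all $A$, then
\begin{equation}\label{eq:four}
\E P^4\le288^d\beta\|P\|^2 .
\end{equation}
To see this, let $\chi_i$ be independent uniform signs. We have $|\E\xi_i^3|\le\sigma^2$ and $\E\xi_i^4\le\sigma^2$, and $2|y||z|^3\le y^2z^2+z^4$ for all real $y,z$. Hence
$$\E(y+z\xi_i/2)^4\le y^4+\tfrac74\sigma^2y^2z^2+\tfrac5{16}\sigma^2z^4\le\E(y+z\sigma\chi_i)^4+\sigma^2z^4 .$$
Put $f(\xi)=P(2\xi)$ and apply this inequality to one variable after another. Then use Bonami's inequality, which says that $\E Q^4\le9^d(\E Q^2)^2$ for a polynomial $Q$ of degree at most $d$ in uniform signs. We get
$$\E P^4=\E f(\xi/2)^4\le\sum_A\sigma^{2|A|}\,\E(\partial_Af)(\sigma\chi)^4\le9^d\sum_A\sigma^{2|A|}\|\partial_Af\|^4 .$$
By orthogonality of the monomials, $\|\partial_Af\|^2\le4^d\beta$ and $\sum_A\sigma^{2|A|}\|\partial_Af\|^2\le2^d\|f\|^2\le8^d\|P\|^2$. This proves \eqref{eq:four}.

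\begin{proof}[Proof of Lemma \ref{lem:smooth}]
The normalized indicators of $i\in S$ and $i\in R$ have correlation
$$\sqrt{\frac{p'(1-p)}{p(1-p')}}\le\sqrt\kappa .$$
So each Fourier coefficient of $h$ on a set $A$ is at most $\kappa^{|A|/2}$ times the corresponding coefficient of $g$, in absolute value. If $P$ is the part of $h$ of degree at most $d$, then $\|h-P\|^2\le\kappa^d$. Also, $\|P\|^2\le\|h\|^2\le\E h=\E g(S)$.

Let $|A|\le d$. For every $T\subseteq A$,
$$\E[g(S)\mid S\cap A=T]\le(1-p)^{-d}\,\E g(S\cup T)\le2^d\theta .$$
The mean of $h$, conditioned on any value of $R\cap A$, is an average of these quantities. Thus $\partial_Ah$ is a signed sum of at most $2^d$ restrictions of $h$, each with values in $[0,1]$ and mean at most $2^d\theta$. It follows that $\|\partial_AP\|^2\le\|\partial_Ah\|^2\le8^d\theta$. For $|A|>d$ we have $\partial_AP=0$. By \eqref{eq:four} and Markov's inequality,
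$$\Pr[h\ge\tfrac14]\le\Pr[|P|\ge\tfrac18]+\Pr[|h-P|\ge\tfrac18]\le8^4\cdot2304^d\,\theta\,\E g(S)+64\kappa^d.\qedhere$$
\end{proof}

\section{A $2$-sided example}\label{app:two}

We prove Proposition \ref{prop:two}. Let $n=2m$, and write words as pairs $(u,v)$ with $u,v\in\{-1,1\}^m$. Let $A$ be an $m\times m$ matrix of independent standard Gaussians, and put
$$f(u,v)=u^{\top}Av/m^{3/2},\qquad\theta=1/200,\qquad L=\{|f|\le\theta\}.$$
With probability $1-o(1)$ the operator norm of $A$ is at most $3\sqrt m$. When this holds, changing or zeroing $\alpha n$ letters changes $f$ by at most $17\sqrt\alpha$. Choose $\epsilon$ with $17\sqrt\epsilon\le\theta$, so that every word with $|f|>2\theta$ is $\epsilon$-far from $L$.

\paragraph{The test.} We claim that $\epsilon$-far words have $|f|>(1+\epsilon)\theta$. Suppose that $\theta<f\le(1+\epsilon)\theta$; the negative case is symmetric. Write $f=\sum_jt_j$ with $t_j=(A^\top u)_jv_j/m^{3/2}$, so that $|t_j|\le3/\sqrt m$. Flip the letters $v_j$ in decreasing order of $t_j$. After $\lceil\epsilon m\rceil\le\epsilon n$ flips the value is at most $(1-2\epsilon)f<\theta$. Each flip changes it by at most $6/\sqrt m$, so we pass through a word of $L$. This proves the claim.

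The test replaces erased and unsampled letters by zeros, evaluates $f$, and divides by $p^2$. This is an unbiased estimate of $f$ on the word with its erased letters zeroed. Its variance is at most
$$m^{-3}\left(\frac{\|Av\|^2+\|A^\top u\|^2}{p}+\frac{\sum_{i,j}A_{ij}^2}{p^2}\right)\le\frac{27}{p^2m}.$$
Choose $\alpha$ with $17\sqrt\alpha\le\epsilon\theta/4$, and take $p$ to be a large constant times $m^{-1/2}$. Comparing the absolute value of the estimate with $(1+\epsilon/2)\theta$ gives the required test.

\paragraph{Large sets are unlikely to keep $f$ small.} Fix a set $\mathcal Q$ of at least $2^{1.9m}$ words, independently of $A$. We show that
\begin{equation}\label{eq:large}
\Pr_A\big[|f|\le2\theta\text{ on all of }\mathcal Q\big]\le e^{-\Omega(m^2)}.
\end{equation}
At least $2^{0.8m}$ vectors $u$ have a fiber $\mathcal Q_u=\{v:(u,v)\in\mathcal Q\}$ of size at least $2^{0.8m}$. By the Sauer--Shelah lemma, any $2^{0.8m}$ sign vectors realize all sign patterns on some set of at least $m/5$ coordinates. So for a power of two $s\in(m/10,m/5]$, we can choose $u_1,\dots,u_s$ with such fibers whose restrictions to some $s$ coordinates are the rows of a Hadamard matrix. Each $u_i$ is then at distance at least $\sqrt{m/10}$ from the span of the earlier ones.

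Given $A^\top u_1,\dots,A^\top u_{i-1}$, we therefore have $A^\top u_i=z+\sigma g$, where $z$ is fixed, $\sigma\ge\sqrt{m/10}$, and $g$ is a standard Gaussian vector. By Anderson's inequality, translating a symmetric convex set does not increase its Gaussian measure. So the conditional probability that $|f(u_i,v)|\le2\theta$ for all $v\in\mathcal Q_{u_i}$ is at most the probability that
$$|\langle g,v\rangle|\le2\sqrt{10}\,\theta m<m/20\qquad\text{for all }v\in\mathcal Q_{u_i}.$$
The fiber realizes all patterns on a set $K$ with $|K|\ge m/5$. Choose $v$ in it, depending only on $g_K$, that matches the signs of $g_K$. Except with probability $e^{-\Omega(m)}$, the coordinates in $K$ contribute at least $m/10$ to $\langle g,v\rangle$, and the others contribute at least $-m/20$. Multiplying over $i=1,\dots,s$ proves \eqref{eq:large}.

\paragraph{The lower bound.} Consider the sets of words accepted by a majority of $O(n)$ decision trees of depth at most $\frac12\log_2n$. There are $2^{O(n^{3/2}\log n)}$ of them. By \eqref{eq:large} we can fix $A$, of norm at most $3\sqrt m$, such that each of these sets of size at least $2^{1.9m}$ contains an $\epsilon$-far word.

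Suppose that $L$ has a $\MAP$ with at most $\frac12\log_2n$ queries and at most $n/40$ proof bits. For a uniform word $\E f^2\le9/m$, so $L$ contains at least half of all words. Hence a single proof serves at least $2^{1.9m}$ members of $L$. With this proof fixed, the verifier is a random decision tree. By Hoeffding's inequality and a union bound over all words, some majority of $O(n)$ of its trees accepts all of these members and rejects all $\epsilon$-far words. This contradicts the choice of $A$. \qed

\end{document}
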